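\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A hyperbolic-parabolic model of tissue growth\\ with a general pressure law and vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In mechanical models of tissue growth, several cell populations are carried by the gradient of a common pressure. When the tissue does not fill the space, the existence theory requires the pressure to be a function of the total density. All cell types are then equally compressible, and the total density solves a porous medium equation.

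We remove this restriction. In every dimension and for any number of species, we construct global weak solutions with vacuum for general laws $p=P(n_1,\dots,n_N)$, such as $n_1^{\gamma_1}+n_2^{\gamma_2}$ with arbitrary $\gamma_i\geq1$. No regularity is required of the initial densities. The pressure is continuous for positive times, each density is strongly compact, and segregation is preserved in the absence of cross reactions. The key step shows that the species cannot mix at the free boundary. It uses Hardy's inequality in the time variable and needs no bound on second derivatives near the vacuum.
\end{abstract}

\section*{Introduction}

A growing tissue can be described as a compressible material. Cell division raises the pressure, the pressure gradient moves the cells according to Darcy's law, and a high pressure stops division \cite{ByDr,RJPJ}. With several cell types, this leads to systems of mixed hyperbolic-parabolic type \cite{BHIM,CFSS}. Gwiazda, Perthame and \'Swierczewska-Gwiazda \cite{GPS} obtained global weak solutions, in any dimension and with vacuum, for the law $p=(n_1+n_2)^\gamma$. Under this law the two types resist compression in the same way.

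Here each type has its own mechanical response. For $N\geq2$ densities $\bn=(n_1,\dots,n_N)\in\R_+^N=[0,\infty)^N$, we study
\beq\label{eq1}
\p_t n_i-\dv[n_i\nabla p]=n\,R_i(p,c),\qquad x\in\R^d,\ t\geq0,\quad 1\leq i\leq N,
\eeq
with
\beq\label{eq2}
n:=n_1+\dots+n_N,\qquad c:=\frac{\bn}{n},\qquad p=P(\bn).
\eeq
The composition $c$ lies in the simplex $\Sigma=\{c\in\R_+^N:\sum c_i=1\}$, and its value where $n=0$ is irrelevant. A prime on a function of $\bn$ denotes its gradient. We assume that the pressure law satisfies
\beq\label{as1}
P\in C^1(\R_+^N),\quad P(0)=0,\quad \p_iP\geq0,\qquad K(\bn):=\bn\cdot P'(\bn)>0\ \text{ for }\bn\neq0,
\eeq
and that, for a homeostatic pressure $P_H>0$,
\beq\label{as2}
R_i\in C([0,P_H]\times\Sigma)\ \text{ is Lipschitz in $c$, uniformly in $p$},\qquad R_i\geq0\ \text{ when }c_i=0,
\eeq
\beq\label{as3}
\cU:=\{P\leq P_H\}\ \text{ is bounded},\qquad S(\bn):=n\,P'(\bn)\cdot R(P(\bn),c)\leq0\ \text{ on }\{P=P_H\}.
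\eeq
The only conditions on the initial data are
\beq\label{as4}
\bn^0\in L^1(\R^d),\qquad \bn^0(x)\in\cU\ \text{ a.e.}
\eeq
Finally, to prevent cell death from creating vacuum in finite time, we require one of the two conditions
\beq\label{as5}
\int_0^{P_H}\frac{dp}{\max_{\{P=p\}}K}=\infty\qquad\text{or}\qquad S\geq-CP\ \text{ on }\cU.
\eeq

The second condition holds for \emph{every} law \eqref{as1} if $R_i\geq0$ at low pressure, and in particular without reactions. The first does not involve the reactions. Along each ray $\{nc:n>0\}$ we have $dp/K=dn/n$, so the integral diverges for each fixed composition; we only ask that it still does after maximizing $K$. This is automatic if $P$ is a function of $n$, or of any quantity homogeneous of degree one. It also holds whenever $K\leq CP$, for instance for the two classical mixture laws
\beq\label{examples}
p=\sum_i a_i n_i^{\gamma_i}\quad(a_i>0,\ \gamma_i\geq1),\qquad\qquad \sum_i n_i\,p^{-1/\gamma_i}=1\quad(\gamma_i>1).
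\eeq
The model of \cite{GPS} is the case $N=2$, $P=n^\gamma$, $R_i=c_1F_i(p)+c_2G_i(p)$. The sign condition in \eqref{as2} then reads $G_1,F_2\geq0$. It keeps the densities nonnegative and is implicit in \cite{GPS}.

\medskip

The theorem of \cite{GPS} rests on an Aronson--B\'enilan estimate. It requires bounds on $\Delta p^0$, a relation between the growth rates at $p=0$, and $\gamma>2-4/d$. These restrictions were lifted by Price and Xu \cite{PX} and by Jacobs \cite{Ja1}. The latter treats general monotone relations between $p$ and $n$, including some that \eqref{as1} excludes. For $p=n^\gamma$ and sufficiently regular $p^0$, Jacobs \cite{Ja2} also constructed Lagrangian solutions which preserve segregation. Species-dependent drifts and mobilities are considered in \cite{Sk,El}. In all these works the pressure depends on the sum of the densities. Druet and J\"ungel \cite{DJ} allow $p$ to be a function of a homogeneous quantity $\Lambda(\bn)$, without vacuum or reactions; then $\Lambda(\bn)$ solves a porous medium equation. To our knowledge, no existence result with vacuum is available for general laws, or even for $n_1^{\gamma_1}+n_2^{\gamma_2}$ with $\gamma_1\neq\gamma_2$.

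Two difficulties appear. There is no longer a porous medium equation behind the system. Moreover, the limit passage of \cite{GPS,PX,Ja1}, in which the $n_i$ converge only weakly, fails. To see this, take $P=n_1^2+n_2^3$ and $R=0$. Any function of $x$ with values in $\{(1,0),(0,1)\}$ is a stationary solution. Let the two values alternate on thin slabs of equal width inside a ball, and keep $(1,0)$ outside. The weak limit has pressure $3/8$ inside the ball and $1$ outside, so it is not a solution. We must therefore prove strong compactness of each density, up to a free boundary at which the species degenerate at different rates.

\medskip

We use the following notation. Let $\cN(p,c)$ be defined by $P(\cN c)=p$. It is continuous on $[0,P_H]\times\Sigma$ and positive for $p>0$. The function $\overline\cN(p):=\max_c\cN(p,c)$ decreases to $0$ as $p\downarrow0$. Our assumptions provide a constant $L\geq1$, a positive nondecreasing function $\kappa$ and a positive smooth function $\omega$ on $(0,P_H]$ such that, on $\cU\setminus\{0\}$,
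\beq\label{B1}
P\leq Ln,\qquad \kappa(P)\leq K\leq L,\qquad |S|\leq L,\qquad \sum_i|R_i|\leq L,\qquad R_i\geq-Lc_i,
\eeq
\beq\label{B2}
\text{either}\quad K\leq\omega(P)\ \text{ with }\int_0^{P_H}\frac{dp}{\omega(p)}=\infty,\qquad\text{or}\quad S\geq-LP.
\eeq

\begin{theorem}[A priori estimates]\label{th:estimates}
Assume \eqref{as1}--\eqref{as3}. Let $(\bn,p)$ be a smooth solution on $[0,T+1]\times\R^d$, with $0<p\leq P_H$, of period $\ell$ in each space variable and of initial mass at most $M$ per period. Suppose that \eqref{B1}--\eqref{B2} hold on $\{\min p\leq P\leq P_H\}$. Then, for $2\leq r\leq\ell/4$, $0<\tau<T$ and $k,\delta\in(0,P_H]$,
\beq\label{est1}
\sup_{t\leq T}\int_{B_r}n\,dx\leq Me^{LT},\qquad \int_0^T\!\!\int_{B_r}|\nabla p|^2\,dxdt\leq C\ln r,
\eeq
\beq\label{est2}
\int_0^T\!\!\int_{B_r}|\nabla p|^2\,\ind{p<k}\,dxdt\leq Cr^d\,k,
\eeq
\beq\label{est3}
p\ \text{ has a modulus of continuity $\mu_\tau$ on }[\tau,T]\times\R^d,
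\eeq
\beq\label{est4}
\int_\tau^T\!\!\int_{B_r}|D^2p|^2\,\ind{p>\delta}\,dxdt\leq C_{\tau,\delta}\,r^d,
\eeq
\beq\label{est5}
p(s,x)>\delta\ \Longrightarrow\ p(t,x)\geq m_{\tau,\delta}>0\qquad\text{for }\tau\leq s\leq t\leq T.
\eeq
Apart from the indicated parameters, the constants and $\mu_\tau$ depend only on $d,T,M,P_H,L,\kappa,\omega$.
\end{theorem}

We call $\bn:(0,T)\times\R^d\to\cU$ a \emph{renormalized weak solution} if $p=P(\bn)$ satisfies $\nabla p\in L^2_{\rm loc}([0,T)\times\R^d)$ and
\beq\label{weak}
\int_0^T\!\!\int_{\R^d}\Big[-H(\bn)\p_t\psi+H(\bn)\nabla p\cdot\nabla\psi-n\,H'(\bn)\cdot R(p,c)\,\psi\Big]dxdt=\int_{\R^d}H(\bn^0)\psi(0)\,dx
\eeq
for all $\psi\in C^1_c([0,T)\times\R^d)$ and all $H(\bn)=n\,h(c)$ with $h\in C^1(\R^N)$. Note that $H'$ is a bounded function of $c$ alone. The choice $H=n_i$ gives the usual weak formulation of \eqref{eq1}. Smooth positive solutions satisfy \eqref{weak} because $\bn\cdot H'=H$.

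\begin{theorem}[Strong stability]\label{th:stability}
Let $(P,R)$ and $(P^j,R^j)$ satisfy \eqref{as1}--\eqref{as3} with the same $P_H$, with $P^j\to P$ locally uniformly and $R^j\to R$ uniformly. Let $\bn^j$ be corresponding renormalized weak solutions on $(0,T)$, whose initial data converge to $\bn^0$ in $L^1_{\rm loc}$. Assume that, for each $r\geq2$, the bounds \eqref{est1}--\eqref{est5} hold for $j$ large, with constants and moduli independent of $j$ and $r$. Then, along a subsequence,
\[
\bn^j\to\bn\ \text{ a.e.},\qquad p^j\to p\ \text{ locally uniformly},\qquad \nabla p^j\to\nabla p\ \text{ in }L^2_{\rm loc}
\]
on $(0,T)\times\R^d$. The limit is a renormalized weak solution for $(P,R)$ with data $\bn^0$, and it satisfies \eqref{est1}--\eqref{est5}.
\end{theorem}

Our main result follows from these two theorems.

\begin{theorem}[Existence of weak solutions]\label{th:existence}
Let $d\geq1$ and assume \eqref{as1}--\eqref{as5}. Then \eqref{eq1}--\eqref{eq2} has a renormalized weak solution on $(0,\infty)\times\R^d$ which satisfies \eqref{est1}--\eqref{est5} for all $T>0$ and $r\geq2$. In particular, for $t>0$ the pressure is continuous and its positivity set is nondecreasing in time.

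If moreover $R_i=0$ on $\{c_i=0\}$ for $i=1,2$, and $n_1^0n_2^0=0$, then $n_1n_2=0$ a.e.
\end{theorem}

The proofs combine two forms of the system. With $D_t=\p_t-\nabla p\cdot\nabla$, equation \eqref{eq1} reads $D_t\bn=\bn\,\Delta p+nR$. For smooth positive solutions it is therefore equivalent to
\beq\label{eqp}
\p_tp=K\Delta p+|\nabla p|^2+S,
\eeq
\beq\label{eqc}
\p_tc_i-\nabla p\cdot\nabla c_i=f_i:=R_i-c_i\sum_lR_l,
\eeq
where $K$ and $S$ are evaluated at $\cN(p,c)c$. Since $c$ has no regularity, \eqref{eqp} is a degenerate equation in non-divergence form with a merely measurable coefficient. We use it where $p$ is positive. Near the vacuum we use a family of free energies attached to the conservative form \eqref{eq1}.

Several ideas come from earlier work. Strong compactness of $\nabla p$ is the strategy of \cite{GPS}. The alternative leading to continuity follows \cite{CE,DiB}. The functional which measures the oscillations of $c$ was used for two-fluid Navier--Stokes equations in \cite{VWY,NP}, where the velocity has Sobolev regularity everywhere. That mixing is avoided by keeping trajectories away from the vacuum is the principle of \cite{Ja2}, where it follows from a weighted Aronson--B\'enilan estimate. Our substitute for that estimate is Lemma~\ref{lm:vacuum}, which involves first derivatives only.

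Sections~\ref{sec:estimates}--\ref{sec:existence} prove the three theorems in order, and Section~\ref{sec:conclusion} lists what remains open. The Appendix solves the regularized problem used in the construction.

\section{Proof of Theorem~\ref{th:estimates}}\label{sec:estimates}

\noindent\emph{Free energies and the bounds \eqref{est1}--\eqref{est2}.}
The mass bound follows by summing \eqref{eq1} and integrating over a period. It also holds on $B_{2r}$. For $0<k\leq P_H$ we set
\[
u=(k-p)_+,\qquad E(\bn)=\int_1^\infty\big(k-P(s\bn)\big)_+\frac{ds}{s^2}.
\]
The function $E$ is $C^1$ away from the origin and nonincreasing in each $n_i$. An integration by parts in $s$ gives $E-\bn\cdot E'=u$. Since $K\leq L$, we have $P(s\bn)\leq p+L\ln s$ for $s\geq1$, as long as $s\bn\in\cU$. Hence $(k-P(s\bn))_+\geq u/2$ for $1\leq s\leq e^{u/(2L)}$, and
\beq\label{Ebounds}
C^{-1}u^2\leq\frac u2\big(1-e^{-u/(2L)}\big)\leq E\leq u.
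\eeq
From $\p_iE\leq0$ and $nR_i\geq-Ln_i$ we get $nE'\cdot R\leq-L\,\bn\cdot E'=L(u-E)$. Therefore
\[
\p_tE-\dv[E\nabla p]=-u\Delta p+nE'\cdot R\leq-\dv[u\nabla p]-|\nabla u|^2+L(u-E),
\]
that is, $\p_tE+|\nabla u|^2\leq\dv[(u-E)\nabla u]+L(u-E)$. For a cut-off function $\zeta(t,x)$, Young's inequality yields
\beq\label{loc}
\frac d{dt}\int E\zeta^2+\frac12\int|\nabla u|^2\zeta^2\leq\int\Big[2E\zeta\,\p_t\zeta+2(u-E)^2|\nabla\zeta|^2+L(u-E)\zeta^2\Big].
\eeq
Take $\zeta=\zeta(x)$ equal to $1$ on $B_r$ and supported in $B_{2r}$, with $0\leq\zeta\leq1$ and $|\nabla\zeta|\leq1$. Since $0\leq E\leq u\leq k$, we obtain \eqref{est2}.

For \eqref{est1} we choose $k=P_H$ and put $W=k-E$. Then $0\leq u-E\leq W\leq k$. Splitting the integral at $s=r^d$ gives
\[
W=\int_1^\infty\min\big(P(s\bn),k\big)\frac{ds}{s^2}\leq Ln\ln(r^d)+kr^{-d}.
\]
Thus $\int_{B_{2r}}W\leq C\ln r$ at each time. We conclude by integrating \eqref{loc}, whose first term equals $-\frac d{dt}\int W\zeta^2$.

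\medskip
\noindent\emph{Continuity of the pressure.}
We write $Q_\rho=Q_\rho(t_0,x_0)=(t_0-\rho^2,t_0]\times B_\rho(x_0)$, and consider only cylinders with $\rho\leq1$ contained in $[0,T+1]\times\R^d$. The first tool is a lemma of De Giorgi type, which remains valid near the vacuum.

\begin{lemma}\label{lm:DG}
For $0<\delta\leq P_H/2$ there is $\nu(\delta)\in(0,1)$ such that $|\{p<2\delta\}\cap Q_\rho|\leq\nu(\delta)|Q_\rho|$ implies $p\geq\delta$ in $Q_{\rho/2}$.
\end{lemma}

\noindent\textbf{Proof.}
A parabolic change of scale replaces $L$ by $\rho^2L$ in \eqref{loc}, so we may take $\rho=1$. Put
\[
k_j=\delta(1+2^{-j}),\quad \rho_j=\tfrac12(1+2^{-j}),\quad u_j=(k_j-p)_+,\quad A_j=|\{p<k_j\}\cap Q_{\rho_j}|.
\]
Let $\zeta_j$ equal $1$ on $Q_{\rho_{j+1}}$ and vanish on the parabolic boundary of $Q_{\rho_j}$, with $|\p_t\zeta_j|+|\nabla\zeta_j|^2\leq C4^j$. By \eqref{Ebounds} and \eqref{loc},
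\[
\sup_t\int(u_j\zeta_j)^2+\iint|\nabla(u_j\zeta_j)|^2\leq C4^jA_j.
\]
The parabolic Sobolev inequality gives $\iint(u_j\zeta_j)^{2+4/d}\leq C(4^jA_j)^{1+2/d}$. Since $u_j\geq\delta2^{-j-1}$ on $\{p<k_{j+1}\}$, we find $A_{j+1}\leq C_\delta\,b^jA_j^{1+2/d}$ with $b=b(d)$. Hence $A_j\to0$ if $A_0$ is small enough.
\qed

The second tool is the growth lemma of Krylov and Safonov, see \cite{KS} and \cite[Chapter VII]{Li}. Given $\nu\in(0,1)$ and $0<\kappa_0\leq L$, there are $\theta\in(0,1/2)$ and $C$ with the following property. If $z\in C^{1,2}(\overline{Q_\rho})$ satisfies $\p_tz-a\Delta z\leq A$, with $\kappa_0\leq a(t,x)\leq L$ and a constant $A\geq0$, then
\beq\label{KS}
|\{z\leq0\}\cap Q_{\rho/2}|\geq\nu|Q_{\rho/2}|\quad\Longrightarrow\quad\sup_{Q_{\theta\rho}}z_+\leq(1-\theta)\sup_{Q_\rho}z_++CA\rho^2.
\eeq

We claim that, for $t_0\in[\tau,T]$,
\beq\label{nbhd}
p(t_0,x_0)\geq3\delta\quad\Longrightarrow\quad p\geq\delta/2\ \text{ in a space-time ball of radius $\rho_{\tau,\delta}$ around }(t_0,x_0).
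\eeq
Set $\kappa_0=\kappa(\delta)$ and $\Psi(p)=\int_0^p(s-2\delta)_+^2e^{s/\kappa_0}ds$, so that $\Psi'\leq\kappa_0\Psi''$. By \eqref{eqp}, the function $z=\Psi(p)$ satisfies
\[
\p_tz-\max(K,\kappa_0)\Delta z\leq C_\delta
\]
everywhere, because the left-hand side vanishes where $p\leq2\delta$. Let $\theta$ correspond to $\nu=\nu(\delta)$ in \eqref{KS}, and let $\rho_j=\theta^j\rho_0$ with $\rho_0^2\leq\min(\tau,1)$. If $|\{p<2\delta\}\cap Q_{\rho_j/2}|>\nu|Q_{\rho_j/2}|$ for all $j<J$, then iterating \eqref{KS} gives
\[
\Psi(3\delta)\leq(1-\theta)^J\Psi(P_H)+C_\delta\rho_0^2/\theta.
\]
This is false for suitable $J$ and $\rho_0$ depending only on $\delta$ and $\tau$. So Lemma~\ref{lm:DG} applies in one of these cylinders, and $p\geq\delta$ in $Q_{\rho_*}(t_0,x_0)$ with $\rho_*=\rho_J/4$. If $(t,x)$ is close enough to $(t_0,x_0)$, this cylinder covers $Q_{\rho_*}(t,x)$ up to a fraction $\nu(\delta/2)$ of its volume. A second use of Lemma~\ref{lm:DG} proves \eqref{nbhd}.

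Inside the ball of \eqref{nbhd} we have $K\geq\kappa_1:=\kappa(\delta/2)$. Take a cylinder $Q_\rho$ in this ball, and let $\bar p$ be the midpoint of the range of $p$ on $Q_\rho$. Both functions $z=\bar p-p$ and $z=e^{p/\kappa_1}-e^{\bar p/\kappa_1}$ satisfy $\p_tz-K\Delta z\leq C_\delta$. One of them is nonpositive on half of $Q_{\rho/2}$. As the exponential is bi-Lipschitz on $[0,P_H]$, \eqref{KS} gives $\theta,\theta'\in(0,1)$, depending on $\delta$, such that
\beq\label{osc}
\osc_{Q_{\theta\rho}}p\leq(1-\theta')\osc_{Q_\rho}p+C_\delta\rho^2.
\eeq
Thus $p$ obeys a uniform H\"older bound near every point of $[\tau,T]\times\R^d$ where $p\geq3\delta$. At two points where $p<3\delta$, its values differ by less than $3\delta$. Since $\delta$ is arbitrary, \eqref{est3} follows.

\medskip
\noindent\emph{Second derivatives away from the vacuum.}
Let $p_0:=p(t_0,x_0)>\delta$ with $t_0\in[\tau,T]$, and let $0<\eta<\delta/2$. The H\"older bound just proved provides a space-time ball around $(t_0,x_0)$, of radius depending on $\tau,\delta,\eta$, in which $|p-p_0|\leq\eta$. For a cut-off function $\zeta\geq0$ supported in this ball, put
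\[
X=\iint\zeta^4|\Delta p|^2,\qquad Y=\iint\zeta^4|\nabla p|^4,\qquad Z=\iint\zeta^4|D^2p|^2.
\]
Below, $C_\zeta$ may also depend on $\delta$, but $C_\delta$ and $C_d$ do not depend on $\zeta$ or $\eta$. We multiply \eqref{eqp} by $\zeta^4\Delta p$ and use
\[
\iint\zeta^4\p_tp\,\Delta p=\iint\big[2\zeta^3\p_t\zeta\,|\nabla p|^2-4\zeta^3\p_tp\,\nabla\zeta\cdot\nabla p\big],
\qquad|\p_tp|\leq L|\Delta p|+|\nabla p|^2+L.
\]
This gives
\[
\kappa(\delta/2)X\leq X^{1/2}Y^{1/2}+C_\zeta\big(1+X^{1/2}+Y^{1/2}\big)\big(1+Y^{1/4}\big),
\]
hence $X\leq C_\delta Y+C_\zeta$. Next, $|D^2p|^2-|\Delta p|^2=\dv[D^2p\nabla p-\Delta p\nabla p]$ implies $Z\leq X+C_\zeta Z^{1/2}Y^{1/4}$. Therefore $Z\leq C_\delta Y+C_\zeta$. Finally,
\[
Y=-\iint(p-p_0)\dv\big[\zeta^4|\nabla p|^2\nabla p\big]\leq C_d\,\eta\,Y^{1/2}Z^{1/2}+C_\zeta Y^{3/4},
\]
so that $Y\leq C_d\eta^2Z+C_\zeta$. Choosing $\eta$ small in terms of $\delta$, we get $Z\leq C_\zeta$. A covering argument yields \eqref{est4}.

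\medskip
\noindent\emph{Persistence of positivity.}
Let $p(s,x)>\delta$ with $s\geq\tau$, and translate $x$ to the origin. By \eqref{est3}, $p(s,\cdot)\geq\delta/2$ on a ball $\overline{B_\rho}$ with $\rho=\rho(\tau,\delta)$.

Suppose first that $S\geq-LP$. Then $\p_tp-K\Delta p+Lp\geq0$. Let $(\lambda_1,\phi_1)$ be the first Dirichlet eigenpair of $-\Delta$ in $B_\rho$, with $\phi_1(0)=1$. The function $\frac\delta2e^{-L(\lambda_1+1)(t-s)}\phi_1$ is a subsolution, which proves \eqref{est5}.

Suppose now that $K\leq\omega(P)$. By \eqref{as1} and \eqref{B1} we have $S\geq-LK$, hence
\beq\label{super}
\p_tp\geq K(\Delta p-L).
\eeq
Let $\beta(p)=-\int_p^{P_H}\omega^{-1}$, so that $\beta(0^+)=-\infty$. Fix $0<\e<\min(\delta/4,\min p)$ and define $b(t)>0$ by $\beta(b(t))=\beta(\e)-(L+1)(t-s)$. Our barrier solves
\[
\p_t\beta(\phi)=\Delta\phi-L-1\ \text{ in }(s,T]\times B_\rho,\qquad\phi=b\ \text{ on }\p B_\rho,\qquad\phi(s,y)=\e+\frac\delta4\Big(1-\frac{|y|^2}{\rho^2}\Big).
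\]
Here $b(t)$ is a solution and $\phi(s,\cdot)$ is a stationary supersolution. Between them the equation is a smooth, uniformly parabolic filtration equation. So $\phi$ exists, is continuous up to the boundary and smooth inside, and the comparison principle holds \cite{LSU,Va}. Comparison with its time translates shows that $\p_t\phi\leq0$. Since $\phi\geq b$, comparison with its reflections in hyperplanes shows that $\phi(t,\cdot)$ is maximal at the origin.

We have $p>\phi$ on the parabolic boundary. At a first contact point, \eqref{super} and $\Delta\phi-L-1\leq0$ would give
\[
\p_tp>K(\Delta\phi-L-1)\geq\omega(\phi)(\Delta\phi-L-1)=\p_t\phi,
\]
which is impossible. Thus $p(t,0)>\phi(t,0)$. Testing the equation for $\phi$ with a nonnegative $\zeta\in C_c^\infty(B_{\rho/2})$ of integral one, we find
\[
\beta(\phi(t,0))\geq\int\beta(\phi(t))\zeta\geq\beta(3\delta/16)-T\big(\delta\|\Delta\zeta\|_{L^1}+L+1\big).
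\]
The right-hand side does not depend on $\e$. Since $\beta(0^+)=-\infty$, this proves \eqref{est5}.
\qed

\section{Proof of Theorem~\ref{th:stability}}\label{sec:stability}

The velocity has Sobolev regularity only inside the set where $p>0$, and we have no useful control of the constant in \eqref{est4} as $\delta\to0$. The next lemma shows that none is needed.

\begin{lemma}[The vacuum is removable]\label{lm:vacuum}
Let $0\leq p\leq P_H$, with $\nabla p\in L^2_{\rm loc}$, satisfy \eqref{est2}, \eqref{est3} and \eqref{est5}. Let $\Omega=\{(t,x)\in(0,T)\times\R^d:p>0\}$, and let $\sigma,g$ be measurable with $|\sigma|+|g|\leq C\,\overline\cN(p)$. If
\[
\p_t\sigma-\dv[\sigma\nabla p]=g
\]
holds in the sense of distributions in $\Omega$, then it holds in $(0,T)\times\R^d$.
\end{lemma}

\noindent\textbf{Proof.}
Fix $\psi\in C_c^\infty((2\tau,T)\times B_r)$. All double integrals below are over $(\tau,T)\times B_r$. For $\e>0$ small we use a truncated Baiocchi transform of the pressure,
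\[
q=\max(p,\e^4),\qquad w(t,x)=\int_\tau^tq(s,x)\,ds,\qquad\chi=\Theta(w).
\]
Here $\Theta\in C^1$ vanishes on $[0,\e^2]$, equals $1$ on $[\e,\infty)$, and satisfies $0\leq\Theta'(w)\leq2/(w|\ln\e|)$.

If $p(t,x)=0$, then \eqref{est5} shows that $p(\cdot,x)$ vanishes on $[\tau,t]$, so $w(t,x)\leq T\e^4<\e^2$. Hence $\psi\chi$ is an $H^1$ function with compact support in $\Omega$, and it is an admissible test function. Also $\chi\to1$ pointwise in $\Omega\cap\{t>\tau\}$, while $\sigma$ and $g$ vanish outside $\Omega$. It remains to prove that
\beq\label{error}
\iint|\psi|\,|\sigma|\,\big(|\p_t\chi|+|\nabla p|\,|\nabla\chi|\big)\longrightarrow0.
\eeq

The derivatives of $\chi$ vanish unless $w\leq\e$. At a point where $w\leq\e$ and $t\geq2\tau$, the function $p(\cdot,x)$ takes a value at most $\sqrt\e$ on $[t-\sqrt\e,t]$. By \eqref{est3}, at such a point
\[
|\sigma|\leq C\,\overline\cN\big(\sqrt\e+\mu_\tau(\sqrt\e)\big)\longrightarrow0.
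\]
So it suffices to bound $\iint|\p_t\chi|$ and $\iint|\nabla p||\nabla\chi|$ uniformly in $\e$. The first integral is at most $|B_r|$, because $\chi$ is nondecreasing in time.

For the second, \eqref{est2} with $k=P_H$ gives $\|\nabla w\|_{L^2}\leq C$. With $k=\e^4$ it then gives
\[
\iint_{\{p\leq\e^4\}}|\nabla p|\,|\nabla\chi|\leq C\e^2\cdot\frac{C}{\e^2|\ln\e|}\leq C.
\]
On $\{p>\e^4\}$ we have $\nabla p=\nabla q$. For fixed $x$ we take $w$ as a new time variable, so that $dw=q\,dt$ and $|\nabla w|\leq\int_0^w q^{-1}|\nabla q|\,dw'$. Hardy's inequality yields
\[
\int_\tau^Tq\,\frac{|\nabla w|^2}{w^2}\,dt\leq4\int_\tau^T\frac{|\nabla q|^2}{q}\,dt.
\]
By the Cauchy--Schwarz inequality,
\[
\iint|\nabla q|\,|\nabla\chi|\leq\frac2{|\ln\e|}\iint|\nabla q|\frac{|\nabla w|}{w}\leq\frac4{|\ln\e|}\iint\frac{|\nabla q|^2}{q}.
\]
By \eqref{est2}, each layer $\{k/2\leq p<k\}$ contributes a bounded amount to the last integral. There are $O(|\ln\e|)$ dyadic layers between $\e^4$ and $P_H$. This proves \eqref{error}.
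\qed

\noindent\emph{Compactness of the pressure.}
By \eqref{est3}, a subsequence of $p^j$ converges locally uniformly on $(0,T]\times\R^d$ to a function $p$. By \eqref{est1}, the gradients converge weakly in $L^2((0,T)\times B_r)$. The bounds on the pressure in \eqref{est1}--\eqref{est5} pass to the limit, the integral ones by lower semicontinuity. Let $\Omega$ be as in Lemma~\ref{lm:vacuum}. For $\zeta\in C_c^\infty(\Omega)$, \eqref{est4} gives
\[
\iint\zeta|\nabla(p^j-p)|^2=-\iint(p^j-p)\dv[\zeta\nabla(p^j-p)]\longrightarrow0.
\]
On the part of a compact set where $p<k/2$, we have $p^j<k$ for large $j$. There, both gradients are $O(\sqrt k)$ in $L^2$ by \eqref{est2}. Hence $\nabla p^j\to\nabla p$ in $L^2_{\rm loc}((0,T)\times\R^d)$. By \eqref{est1}, the convergence also holds in $L^1((0,T)\times B_r)$.

\medskip
\noindent\emph{Weak limits of the densities.}
The sets $\{P^j\leq P_H\}$ are uniformly bounded for large $j$, by monotonicity along rays. From now on we take
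\[
H(\bn)=\frac{|\bn|^2}{n}=n|c|^2,\qquad\p_iH=2c_i-|c|^2,
\]
and write $H'(c)$ for this gradient. After extraction we have, in $L^\infty$ weak-$*$,
\[
\bn^j\rightharpoonup\bn,\quad n^jR^j(p^j,c^j)\rightharpoonup\mathbf f,\quad H(\bn^j)\rightharpoonup\overline H,\quad n^jH'(c^j)\cdot R^j(p^j,c^j)\rightharpoonup\overline g.
\]
We define $n$ and $c$ from $\bn$ as in \eqref{eq2}, although we do not yet know that $p=P(\bn)$. Every cluster point of $\bn^j(t,x)$ lies on $\{P=p(t,x)\}$. Therefore
\beq\label{nbounds}
\min_{c'\in\Sigma}\cN(p,c')\leq n\leq\overline\cN(p),\qquad|\mathbf f|\leq Cn,\qquad\overline H\leq n.
\eeq
By \eqref{est1}, $n\in L^\infty(0,T;L^1\cap L^\infty(\R^d))$. The strong convergence of $\nabla p^j$ gives
\beq\label{limits}
\p_tn_i-\dv[n_i\nabla p]=\mathbf f_i,\qquad\p_t\overline H-\dv[\overline H\nabla p]=\overline g,
\eeq
with initial data $n_i^0$ and $H(\bn^0)$.

Locally in $\Omega$, the field $\nabla p$ belongs to $L^2_tH^1_x$, and $n$ is bounded below by \eqref{nbounds}. The commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DPL} states that the spatial mollifications of $n_i$ then solve the first equation in \eqref{limits} up to an error tending to zero in $L^1_{\rm loc}(\Omega)$. We apply the chain rule and pass to the limit. As $\bn\cdot H'=H$, the terms in $\Delta p$ cancel and
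\beq\label{renorm}
\p_tH(\bn)-\dv[H(\bn)\nabla p]=H'(c)\cdot\mathbf f\qquad\text{in }\Omega.
\eeq
By \eqref{nbounds} and Lemma~\ref{lm:vacuum}, this equation holds in all of $(0,T)\times\R^d$.

\medskip
\noindent\emph{Compactness of the composition.}
Expanding the square, we see that
\[
n^j|c^j-c|^2=H(\bn^j)-2c\cdot\bn^j+|c|^2n^j\ \rightharpoonup\ \cD:=\overline H-H(\bn),\qquad0\leq\cD\leq n.
\]
At each point with $t>0$, $R^j(p^j,\cdot)\to R(p,\cdot)$ uniformly on $\Sigma$. Hence $\overline g-H'(c)\cdot\mathbf f$ is the weak limit of
\[
n^j\big(H'(c^j)-H'(c)\big)\cdot R(p,c^j)=n^j(c^j-c)\cdot V(c^j),\qquad V(c'):=2R(p,c')-(c'+c)\sum_lR_l(p,c').
\]
By \eqref{as2}, $V$ is bounded and Lipschitz in $c'$, uniformly in $(t,x)$. Moreover $n^j(c^j-c)\cdot V(c)=(\bn^j-n^jc)\cdot V(c)\rightharpoonup0$, and the remaining part is at most $Cn^j|c^j-c|^2$. Subtracting \eqref{renorm} from the equation for $\overline H$, we arrive at
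\beq\label{defect}
\p_t\cD-\dv[\cD\nabla p]\leq C\cD\qquad\text{in }(0,T)\times\R^d.
\eeq

As $s\to0$ outside a null set, \eqref{limits} gives $\overline H(s)\rightharpoonup H(\bn^0)$ and $\bn(s)\rightharpoonup\bn^0$. Let $c^0$ be the composition of $\bn^0$. Since $H(\bn)\geq2c^0\cdot\bn-|c^0|^2n$, with equality at $\bn^0$, it follows that $\cD(s)\to0$ in $L^1_{\rm loc}$. We test \eqref{defect} with a cut-off $\zeta_r(x)$ equal to $1$ on $B_r$ and supported in $B_{2r}$, with $|\nabla\zeta_r|\leq2/r$. By Gronwall's lemma and \eqref{est1},
\beq\label{gronwall}
\int\cD(t)\zeta_r\leq\frac{Ce^{CT}}{r}\,\|n\|_{L^2((0,T)\times\R^d)}\,\|\nabla p\|_{L^2((0,T)\times B_{2r})}\leq C\,\frac{\sqrt{\ln(2r)}}{r}.
\eeq
Letting $r\to\infty$, we obtain $\cD=0$.

Thus $n^j|c^j-c|^2\to0$ in $L^1_{\rm loc}$ and, after extraction, $c^j\to c$ a.e.\ in $\Omega$. At such a point, a cluster point of $\bn^j$ has composition $c$ and pressure $p$, so it equals $\cN(p,c)c$. Outside $\Omega$ we have $\bn^j\to0$. Hence $\bn^j\to\bn$ a.e.\ and $p=P(\bn)$. We can now pass to the limit in \eqref{weak} for every admissible $H$.
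\qed

\section{Proof of Theorem~\ref{th:existence}}\label{sec:existence}

We regularize the constitutive laws and the data, and add no diffusion to the system. Theorem~\ref{th:estimates} then applies directly to the approximate solutions.

\medskip
\noindent\emph{First step. Smooth laws.}
Let $\eta\in C_c^\infty((0,1)^N)$ be a probability density and set
\[
P^\e(\bn)=\int\big[P(\bn+\e y)-P(\e y)\big]\eta(y)\,dy+\e n.
\]
This law is smooth near $\R_+^N$, satisfies \eqref{as1}, and converges to $P$ in $C^1_{\rm loc}$. The corresponding function $\cN^\e$ converges uniformly to $\cN$.

The functions $R_i+Lc_i$ are continuous and nonnegative on $[0,P_H]\times\Sigma$. They are therefore uniform limits of polynomials $g_i^\e$ which are nonnegative on this set. We put
\[
R_i^\e=g_i^\e-(L+\e')c_i.
\]
On $\{P^\e=P_H\}$, \eqref{as3} gives $S^\e\leq o(1)-\e'K^\e$. We let $\e'$ tend to $0$ with $\e$ slowly enough that $S^\e<0$ there. Then $(P^\e,R^\e)$ satisfies \eqref{as1}--\eqref{as3}. For each $m>0$ and all small $\e$, the bounds \eqref{B1}--\eqref{B2} hold on $\{m\leq P^\e\leq P_H\}$, with $(L,\kappa,\omega)$ replaced by $(2L,\kappa/2,2\omega)$.

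\medskip
\noindent\emph{Second step. Smooth positive solutions.}
Fix an integer $j\geq4$. We periodize and mollify the pressure and the composition of $\bn^0$, and move their values slightly into the interior. This gives smooth $2j$-periodic functions $p^{0,j}$ and $c^{0,j}\in\Sigma$ such that
\[
0<p^{0,j}<P_H,\qquad c_i^{0,j}>0,\qquad\big\|\cN(p^{0,j},c^{0,j})\,c^{0,j}-\bn^0\big\|_{L^1((-j,j)^d)}<1/j.
\]
According to the case in \eqref{B2}, let $y$ solve $y'=-4L\omega(y)$ or $y'=-2Ly$, with $y(0)=\min p^{0,j}$. In both cases $y$ stays positive, and we set $m_j=y(j+1)/2$. We choose $\e=\e_j\leq1/j$ so small that the first step applies with $m=m_j$, and that the $L^1$ inequality above still holds with $\cN^\e$ in place of $\cN$.

We parametrize $\Sigma$ by its first $N-1$ coordinates. We extend the coefficients $K^\e,S^\e,f^\e$ of \eqref{eqp}--\eqref{eqc} from $[m_j,P_H]\times\Sigma$ to $\R\times\R^{N-1}$, so that they are bounded with all their derivatives and $\inf K^\e>0$. Lemma~\ref{lm:smooth} in the Appendix gives a smooth periodic solution $(p^j,c^j)$ with data $(p^{0,j},c^{0,j})$.

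This solution does not leave $[m_j,P_H]\times\Sigma$ before time $j+1$. Indeed, up to a first contact with the boundary of this set, the inequality $D_tc_i^j\geq-4Lc_i^j$ keeps each $c_i^j$ positive. The minimum principle gives $p^j\geq y(t)\geq2m_j$, because $S^\e\geq-4L\omega(p)$ or $S^\e\geq-2Lp$. Finally, $p^j$ cannot reach $P_H$, where $S^\e<0$. Therefore $\bn^j=\cN^\e(p^j,c^j)c^j$ is a smooth solution of \eqref{eq1}--\eqref{eq2} for $(P^\e,R^\e)$ on $[0,j+1]$.

\medskip
\noindent\emph{Third step. Passage to the limit.}
The initial masses per period are bounded, by \eqref{as4}. For fixed $T$ and $r$, Theorem~\ref{th:estimates} applies for large $j$, with constants independent of $j$ and $r$. Theorem~\ref{th:stability} and a diagonal argument in $T$ give the required solution.

For the last assertion, \eqref{as2} implies $|R_i|\leq Cc_i$ for $i=1,2$. The function $H=n_1n_2/n$ then satisfies $nH'\cdot R\leq CH$. By \eqref{weak}, $H(\bn)$ obeys the inequality \eqref{defect}, with zero initial data and $0\leq H\leq n$. The argument of \eqref{gronwall} shows that it vanishes.
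\qed

\section{Conclusion and perspectives}\label{sec:conclusion}

Global existence with vacuum does not depend on a porous medium equation for the total density, nor on an Aronson--B\'enilan estimate. Near the free boundary three properties suffice: the pressure is continuous, its positivity set does not shrink, and the dissipation below the level $k$ is $O(k)$. The compressibilities of the species need not be comparable as $p\to0$.

We have not been able to dispense with \eqref{as5}. It serves only to keep a positive pressure positive, which allows the cut-off in Lemma~\ref{lm:vacuum} to be monotone in time. It can fail only when cells die or change type at arbitrarily low pressure and, at the same time, $K/P$ is unbounded.

We also do not treat laws for which $K$ vanishes at positive density, or incompressible species. If the pressure vanishes below a packing threshold, the density jumps at the free boundary, and our argument bounds the integral in \eqref{error} without making it small. Finally, uniqueness of these solutions is not addressed here.

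\appendix
\section{The regularized problem}

The following lemma is used only to produce approximate solutions. Its bounds degenerate with the regularization and play no role in the limit.

\begin{lemma}\label{lm:smooth}
Let $K,S,f$ be smooth functions of $(p,c)\in\R\times\R^{N-1}$, bounded with all their derivatives, with $\inf K>0$. For smooth periodic data, \eqref{eqp}--\eqref{eqc} has a smooth periodic solution for all $t\geq0$.
\end{lemma}

\noindent\textbf{Proof.}
\emph{Local solutions.} Fix $\alpha\in(0,1)$. Consider the periodic functions $q$ on $[0,t_1]\times\R^d$ with $q(0)=p^0$ and $\|q\|_{C^{1+\alpha/2,2+\alpha}}\leq A$. They form a convex set, compact in $C^{1,2}$. Given $q$, we solve $\p_tc-\nabla q\cdot\nabla c=f(q,c)$ by characteristics, and then the linear equation $\p_tp=K(q,c)\Delta p+|\nabla q|^2+S(q,c)$. If $t_1$ is small in terms of $A$, then $q$, $\nabla q$ and $c$ are bounded in $C^{\alpha/2,\alpha}$ independently of $A$. By the Schauder estimates \cite{LSU}, for $A$ large the continuous map $q\mapsto p$ preserves our set, so it has a fixed point.

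A bound on $p$ in $C^{l+2+\alpha}_x$ bounds $c$ in $C^{l+1+\alpha}_x$ through \eqref{eqc}. This in turn bounds $p$ in $C^{l+3+\alpha}_x$ through \eqref{eqp}, the regularity in time being read from the equations. Hence the solution is smooth. It can be continued beyond a finite time $T^*$ if $p$ stays bounded in $C^{1+\alpha/2,2+\alpha}$ on $[0,T^*)$ for some $\alpha>0$. We now prove such a bound.

\medskip
\emph{Bounds on $\nabla p$ and $\Delta p$.} The maximum principle bounds $p$, and the proof of \eqref{osc} shows that $p$ is uniformly continuous on $[0,T^*)\times\R^d$. We introduce the Bernoulli function of the potential flow $-\nabla p$,
\[
\cB=\p_tp-\tfrac12|\nabla p|^2=K\Delta p+S+\tfrac12|\nabla p|^2.
\]
Its role resembles that of the effective viscous flux in \cite{Ho}. The first expression gives $D_t\nabla p=\nabla\cB$ and $D_t\Delta p=\Delta\cB+|D^2p|^2$. Applying $D_t$ to the second, we get
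\beq\label{eqB}
\p_t\cB-2\nabla p\cdot\nabla\cB-K\Delta\cB=K|D^2p|^2+\Delta p\,D_tK+D_tS=O(1+|D^2p|^2),
\eeq
because $D_tp=K\Delta p+S$ and $D_tc=f$. We use the H\"older estimate of \cite{KS}, in the form of \cite[Chapter VII]{Li}: a bounded solution of a uniformly parabolic equation with bounded drift and right-hand side in $L^{d+1}$ obeys a H\"older bound on smaller backward cylinders.

Suppose that $|\cB|+|\nabla p|^2$ is unbounded. Choose points $(t_j,x_j)$, with $t_j\to T^*$, where it attains its maximum $M_j\to\infty$ over $[0,t_j]\times\R^d$. On $Q_3(0,0)$ define
\[
p_j(t,x)=p\big(t_j+t/M_j,\ x_j+x/\sqrt{M_j}\big)-p(t_j,x_j),\qquad\cB_j=\p_tp_j-\tfrac12|\nabla p_j|^2.
\]
Then $|\cB_j|+|\nabla p_j|^2\leq1$, with equality at the origin, and $|\Delta p_j|\leq C$. Also $p_j\to0$ uniformly, by the uniform continuity of $p$. Elliptic estimates bound $p_j(t)$ in $W^{2,s}(B_2)$ for every finite $s$, uniformly in $t$. By interpolation, $\nabla p_j\to0$ uniformly on $Q_2$. The rescaled equation \eqref{eqB} and the H\"older estimate show that the $\cB_j$ are equicontinuous on $\overline{Q_1}$. They tend to $0$ in the sense of distributions, hence uniformly. This contradicts the equality at the origin.

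So $\cB$, $\nabla p$ and $\Delta p$ are bounded. The same estimates, without rescaling, bound $\cB(t)$ and $\nabla p(t)$ in $C^\alpha$ for some $\alpha>0$.

\medskip
\emph{Bound on $\nabla c$.} We conclude as in \cite{BKM}. Let $y(t)=2+\|\nabla c(t)\|_\infty$. From $\Delta p=(\cB-S-\frac12|\nabla p|^2)/K$ we have $\|\Delta p(t)\|_{C^\alpha}\leq Cy$. The logarithmic estimate for the periodic Laplace equation gives
\[
\|D^2p\|_\infty\leq C\big(1+\|\Delta p\|_\infty\ln(2+\|\Delta p\|_{C^\alpha})\big)\leq C\ln y.
\]
Differentiating \eqref{eqc}, we find $y(t)\leq y(0)+C\int_0^ty\ln y$, so $y$ is bounded on $[0,T^*)$. Now $p$ and $c$ are Lipschitz in $(t,x)$, and $\nabla p$ is H\"older continuous in $(t,x)$ by interpolation. The Schauder estimates for \eqref{eqp} give the required bound.
\qed

\end{document}
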